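\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,textcomp,enumitem}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lt}{\textnormal{\pounds}}
\newcommand{\Ln}{\textnormal{\textlira}}
\newcommand{\Ls}{\textnormal{\$}}
\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Nyg}{{\mathcal N}}
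\newcommand{\Syn}{{\mathrm{Syn}}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\sO}{\mathcal O}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mM}{\mathcal M}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\MFG}{\mathcal M_{\mathrm{FG}}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bD}{\mathbf D}
\newcommand{\heart}{\heartsuit}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\CycSp}{\mathrm{CycSp}_p}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Modc}{\mathrm{Mod}^{\mathrm{cplt}}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\fil}{\mathrm{fil}}
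\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\hT}{{\mathrm h\T}}
\newcommand{\hC}{{\mathrm hC_p}}
\newcommand{\tC}{{\mathrm tC_p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}

\title{Cyclotomic modules via spherical syntomification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Gregoric's spectral enhancements of the prismatization stacks from quasi-syntomic formal schemes to all derived $p$-adic formal schemes. We then identify the quasi-coherent sheaves on the enhanced syntomification with modules over $\THH$ in $p$-complete cyclotomic spectra. This holds for all modules over an $F$-finite base, and for locally bounded below modules over any base. The description of the global functions as topological cyclic homology is the case of the unit object.
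\end{abstract}

\maketitle

\section*{Introduction}

\textit{Prismatic $F$-gauges} are the coefficients for syntomic cohomology, and \textit{cyclotomic spectra} are the coefficients for topological cyclic homology. The general theme of this paper is that both are governed by a single geometric object.

That object is the spherical syntomification $\Ls X$. It is one of three even periodic stacks which Gregoric \cite{Gre} attaches to a quasi-syntomic $p$-adic formal scheme $X$, and whose underlying classical stacks are the prismatization stacks of Bhatt--Lurie and Drinfeld. We strengthen his main theorem in two ways. We remove the hypothesis on $X$, and we determine the category of quasi-coherent sheaves on $\Ls X$ in place of its ring of global functions.

For a $p$-complete animated ring $A$, let
$$\Cyc(A):=\Mod_{\THH(A)}(\CycSp)$$
be the $\infty$-category of $\THH(A)$-modules in $p$-complete cyclotomic spectra. Let $\Cyc(X)$ be the limit of these over the affine opens $\Spf(A)\subseteq X$. We call $X$ \textit{$F$-finite} if the Frobenius of each $\pi_0(A)/p$ is finite.

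\begin{maintheorem}[Theorems \ref{thm hearts} and \ref{thm qcoh}]
Let $X$ be any derived $p$-adic formal scheme. There are derived even periodic formal stacks $\Lt X,\Ln X,\Ls X$ over the chromatic base stack, functorial in $X$, with the following properties.
\begin{enumerate}
\item Their underlying derived stacks are
$$(\Lt X)^\heart\simeq X^\Prism,\qquad(\Ln X)^\heart\simeq X^\Nyg,\qquad(\Ls X)^\heart\simeq X^\Syn,$$
and on each of these the Quillen formal group is the Drinfeld formal group.
\item If $X$ is quasi-syntomic, they are the even periodic stacks of \cite{Gre}.
\item There is a canonical symmetric monoidal functor
$$\Cyc(X)\to\QCoh(\Ls X).$$
It is an equivalence if $X$ is $F$-finite. For every $X$, it restricts to an equivalence between the locally bounded below objects.
\item Their $\E$-rings of global functions are
$$\sO(\Lt X)\simeq\TP^{(-1)}(X),\quad\sO(\Ln X)\simeq\TC^{-(-1)}(X),\quad\sO(\Ls X)\simeq\TC(X)^\wedge_p.$$
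\end{enumerate}
\end{maintheorem}

The remainder of the introduction explains the terms in this statement, outlines the proof, and compares the result with earlier work.

\renewcommand*{\thesubsection}{I.\arabic{subsection}}

\subsection{The quasi-syntomic story}
For a quasi-regular semiperfectoid (\textit{qrsp}) ring $S$, the $p$-completed spectra $\TP(S)$ and $\TC^-(S)$ are even. Their homotopy groups compute Nygaard-completed prismatic cohomology and its Nygaard filtration \cite{BMS2}, \cite{BS}. Manam \cite{Man} removed the completion from $\TP$ by introducing the \textit{Frobenius-untwist} $\TP^{(-1)}(S)$. Gregoric \cite{Gre} paired it with a ring $\TC^{-(-1)}(S)$ and glued these rings, along quasi-syntomic covers, into stacks $\Lt X$ and $\Ln X$. The stack $\Ls X$ is a coequalizer of two maps $\Lt X\rightrightarrows\Ln X$. This parallels the construction of $X^\Syn$ from $X^\Prism$ and $X^\Nyg$ in \cite{Bha}, \cite{Dri}.

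\subsection{Beyond the quasi-syntomic case}
In general the prismatization stacks are derived, and then they have no even periodic enhancement. Take for instance $X=\Spec(\F_p[x,y]/(x,y)^2)$. Modulo $p$, the global functions on $X^\Prism$ give the derived de Rham cohomology of $X$ \cite[\S7]{BL}, which has homotopy in arbitrarily high degrees \cite[Example 3.21]{BdR}. The global functions on a colimit of classical formal affines are, by contrast, coconnective.

The notion of enhancement must therefore be widened. An even periodic ring $E$ carries the filtration $\tau_{\ge2*}E$, whose graded pieces are shifted line bundles over $\pi_0(E)$. A \textit{derived even periodic ring} is a filtered ring of the same shape, in which an animated ring takes the place of $\pi_0(E)$. When that animated ring is discrete, we recover the old notion exactly. The untwists in part (4) are defined for general $X$ by the recipe of \cite{Gre}, with semiperfectoid animated rings replacing qrsp rings.

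\subsection{From functions to sheaves}
The equivalence $\sO(\Ls X)\simeq\TC(X)^\wedge_p$ is what part (3) says about endomorphisms of the unit. Part (3) goes beyond \cite{Gre} already for $X=\Spf(\Z_p)$, where it reads
$$\Mod_{\THH(\Z_p)}(\CycSp)\,\simeq\,\QCoh(\Ls\Spf(\Z_p)).$$
Cyclotomic $\THH(\Z_p)$-modules are thus the sheaves on an even periodic stack, while $F$-gauges over $\Z_p$ are the sheaves on its underlying classical stack. The $F$-finite case includes everything locally of finite type over $\Z_p$ or over a perfectoid ring, with arbitrary singularities. For unbounded modules, the hypothesis cannot be dropped (Remark \ref{rem sharp}).

\subsection{An outline of the proof}
In Section \ref{sec local} we apply the Frobenius-untwisting to an arbitrary cyclotomic module. Over a perfectoid ring, a sheaf on $\Ln X$ consists of a Nygaard-complete part, a part on the de Rham copy of $\Lt X$, and a gluing map. On $\Ls X$ the first part determines the second, and the gluing map turns out to be exactly a cyclotomic Frobenius. This proves part (3) locally.

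In Section \ref{sec stacks} we construct the stacks, by writing a semiperfectoid animated ring as a sifted colimit of qrsp rings (Appendix \ref{app}). Prismatization turns such colimits into limits, which lets us identify the underlying derived stacks.

In Section \ref{sec descent} we prove that cyclotomic modules satisfy descent. The difficulty is that the Tate construction does not commute with totalizations. We overcome it by building $\THH(A)$ from $\THH$ of a semiperfectoid cover in finitely many circle-equivariant steps.

\subsection{Consequences}
Cyclotomic modules, including unbounded ones, satisfy descent along all quasi-syntomic covers of $F$-finite rings (Corollary \ref{cor descent}). Over any base $A$, dualizable cyclotomic modules are the same as dualizable sheaves. Every smooth and proper $A$-linear category defines such a sheaf, whose global sections are its topological cyclic homology (Corollary \ref{cor nc}).

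\subsection{Relationship to other work}
The expectation that cyclotomic modules are a spectral form of $F$-gauges is not ours. Antieau--Riggenbach \cite[\S1]{AR} mention a functor to $F$-gauges from certain modules in cyclotomic synthetic spectra, as well as related ideas of Lurie. The closest antecedent of our local result is \cite[\S2]{Man}. There Manam describes a gauge over a qrsp ring as a complete gauge with a decompletion, and embeds $F$-gauges fully faithfully into complete gauges with a Frobenius. Our proof of Theorem \ref{thm local} combines a spectral version of his argument with unipotence for circle actions, in the sense of \cite{MNN}; see also \cite{Evp}. The two-term resolution in Proposition \ref{prop thick} is a module-level form of one familiar from \cite{KN} and \cite{LW}, and we use it through Mathew's theory of descendability \cite{Mat}. The use of filtered rings as deformations follows \cite{GIKR}.

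Decompleted versions of $\TP$ and $\TC^-$ beyond quasi-syntomic rings appear, as ring spectra, in \cite[\S1]{Man} and \cite[Appendix A]{Gre}. Mao \cite{Mao} constructs such decompletions for linear categories. Announced work of Devalapurkar, Hahn, Raksit, Senger and Yuan, described in \cite{Dev}, develops prismatization for ring spectra such as the sphere. That work may overlap with ours, and we do not use it. Our methods do not apply to general ring spectra.

\subsection*{Conventions}
Rings denoted $A,Q,R,S$ are $p$-complete animated rings. Tensor products, Tate constructions, and $\THH$ with its variants are implicitly $p$-completed. Completeness is meant in the derived sense. For a map $f$ of complete adic $\E$-rings, $f^*$ is the completed base change on complete modules $\Modc$. Our sites consist of small rings, and sheaves take values in a larger universe. We repeatedly use the following elementary fact.
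\begin{enumerate}
\item[(E)] The limit of a tower of spectra with even layers is even, and it surjects onto each stage on homotopy groups. In particular, if $Y$ is an even spectrum with an action of the circle $\T$, then $\pi_*(Y^\hT)\to\pi_*(Y)$ is surjective.
\end{enumerate}

\section{Frobenius-untwists with coefficients}\label{sec local}

An object of $\CycSp$ is a $p$-complete spectrum $M$ with a $\T$-action and an equivariant map $\varphi:M\to M^\tC$, as in \cite{NS}. We impose no boundedness. Write $\Mod^\T(A)$ for the $\THH(A)$-modules in $p$-complete spectra with $\T$-action. Then $\Cyc(A)$ is the lax equalizer of the endofunctors $\mathrm{id}$ and $\varphi_*(-)^\tC$ of $\Mod^\T(A)$. The forgetful functor $\Cyc(A)\to\Mod^\T(A)$ is conservative, symmetric monoidal and colimit-preserving, and it creates every limit which $(-)^\tC$ preserves \cite[Proposition II.1.5, Construction IV.2.1]{NS}. We put
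$$\TC^-(M):=M^\hT,\qquad\TP(M):=(M^\tC)^{\mathrm h(\T/C_p)}.$$
The equalizer $\TC(M)$ of $\varphi,\can:\TC^-(M)\rightrightarrows\TP(M)$ is the spectrum of maps from the unit to $M$. For bounded below $M$, these are the usual $p$-completed invariants \cite[\S II.4]{NS}.

Throughout, $P$ denotes the perfectoid ring $\Z_p[p^{1/p^\infty}]^\wedge_p$. A \textit{quasi-syntomic cover} is a $p$-completely faithfully flat map whose cotangent complex has $p$-complete Tor-amplitude in homological degrees $[0,1]$.

\begin{definition}
A ring $R$ is \textit{basic} if it admits a map from $P$ and the Frobenius of $\pi_0(R)/p$ is surjective. Basic rings span a full subcategory $\mB$ of $p$-complete animated rings. The \textit{root cover} of a ring $A$ at a family of elements $a_s\in\pi_0(A)$ is
$$A\to A':=A\otimes_{\Z_p\langle x_s\rangle}P\langle x_s^{1/p^\infty}\rangle,\qquad x_s\mapsto a_s.$$
We call the root cover \textit{finite} if the family is finite.
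\end{definition}

A root cover is a quasi-syntomic cover, and it splits as a map of $A$-modules. If the $a_s$ generate $\pi_0(A)/p$ as an algebra over its subring of $p$-th powers, then $A'$ and all terms of its \v Cech nerve are basic. So every ring has a basic root cover, and an $F$-finite ring has a finite one.

\begin{summary}[{\cite[Propositions 6.2, 6.3]{BMS2}}]
Put $N_P:=\TC^-(P)$ and $D_P:=\TP(P)$. For a suitable generator $\xi$ of the kernel of $\mathbf A_{\inf}=W(P^\flat)\to P$, we have
$$\pi_*N_P=\mathbf A_{\inf}[u,t]/(ut-\xi),\quad\pi_*D_P=\mathbf A_{\inf}[\sigma^{\pm1}],\quad\pi_*\THH(P)=(\pi_*N_P)/t,$$
with $|u|=|\sigma|=2$ and $|t|=-2$. On $\pi_0$, the map $\can$ is the identity and $\varphi$ is the Witt vector Frobenius $\phi$. Moreover $\can(t)=\sigma^{-1}$, $\varphi(u)=\sigma$ and $\varphi(t)=\phi(\xi)\sigma^{-1}$. Hence $\can$ identifies $D_P$ with $N_P[t^{-1}]$, and $\varphi$ identifies it with $N_P[u^{-1}]$. We give both rings the $(p,\xi)$-adic topology, which is also the $(p,\phi(\xi))$-adic one.
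\end{summary}

\begin{lemma}\label{lem unip}
Let $M\in\Mod^\T(P)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\TC^-(M)/t\simeq M$, and $\TC^-$ is a symmetric monoidal equivalence from $\Mod^\T(P)$ to the $\infty$-category of $(p,t)$-complete $N_P$-modules.
\item The $D_P$-module $\TP(M)$ is complete, and $\can$ induces an equivalence $\can^*\TC^-(M)\simeq\TP(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\THH(P)$, and let $\lambda$ be the standard character of $\T$. By (E) there are equivariant Thom isomorphisms $H\otimes S^{-\lambda^k}\simeq H[-2]$. Dualizing the cofiber sequence $(\T/C_k)_+\to S^0\to S^{\lambda^k}$ therefore exhibits the cotensor $H^{\T/C_k}$ as the cofiber of a map $H[-2]\to H$. After tensoring with $M$ and taking homotopy fixed points, we find that
\begin{equation}\label{eq fixed}
H^{\mathrm hC_k}\otimes_{N_P}M^\hT\to M^{\mathrm hC_k}
\end{equation}
is an equivalence for all $k\ge1$. For $k=1$, the map $H[-2]\to H$ is a class in $\pi_{-2}(N_P)$ which generates the kernel of $\pi_*N_P\to\pi_*H$. It is thus a unit multiple of $t$, and $M^\hT/t\simeq M$. The spheres $S(n\lambda)$ exhaust $E\T$, so $M^\hT\simeq\varprojlim_nM^\hT/t^n$ is $t$-complete.

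The functor $\TC^-$ has the symmetric monoidal left adjoint $H\otimes_{N_P}-$. On underlying spectra this is reduction modulo $t$, so it is conservative on $(p,t)$-complete modules. The counit is \eqref{eq fixed} for $k=1$. This proves (a).

Now apply (a) to $\varphi_*M^\tC$. It shows that $\TP(M)$ is $(p,\varphi(t))$-complete, that is to say complete, and that $\TP(M)/\varphi(t)\simeq M^\tC$. We may check (b) modulo $\varphi(t)$, where the map in question becomes
$$H^\tC\otimes_{N_P}M^\hT\to M^\tC.$$
We have $M^\tC\simeq\varinjlim_n(M\otimes S^{n\lambda})^\hC\simeq M^\hC[t^{-1}]$, and likewise for $H$. So this map is obtained from \eqref{eq fixed} for $k=p$ by inverting $t$.
\end{proof}

\begin{summary}[{\cite[\S1]{Man}, \cite[\S1]{Gre}}]\label{sum qrsp}
For a qrsp ring $S$ there are functorial even $(p,I)$-complete $\E$-rings
$$D_S:=\TP^{(-1)}(S),\qquad N_S:=\TC^{-(-1)}(S)=\TC^-(S)\times_{\TP(S)}D_S,$$
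with $\pi_{2i}D_S\simeq\Prism_S\{i\}$ and $\pi_{2i}N_S\simeq\Fil^i_\Nyg\Prism_S\{i\}$. Here $I$ is the prismatic ideal. There are maps $\varphi,\can:N_S\rightrightarrows D_S$ which induce the divided Frobenius and the inclusion. For any map $P\to S$, the $\TC^-(S)$-algebra $D_S$ is $\TC^-(S)[u^{-1}]^\wedge_{(p,\xi)}$, by the proof of \cite[Proposition 1.2]{Man}.
\end{summary}

The same formulas make sense for modules.

\begin{cons}\label{cons untwist}
Let $R$ be basic and choose a map $P\to R$. Call a $\TC^-(R)$-module \textit{local} if it is $(p,\xi)$-complete and $u$ acts invertibly on it. This does not depend on the choice. Indeed, any two choices factor through the qrsp ring $S=P\otimes_{\Z_p}P$, and for either of them a module is local exactly when its restriction to $\TC^-(S)$ is a complete $D_S$-module. The localization $L=(-)[u^{-1}]^\wedge_{(p,\xi)}$ is compatible with tensor products, and it commutes with restriction of scalars along maps of basic rings.

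Let $M\in\Cyc(R)$. Viewed as a $\TC^-(R)$-module through $\varphi$, the spectrum $\TP(M)$ is local by Lemma \ref{lem unip}(b). Hence $\varphi$ factors uniquely as
$$\TC^-(M)\to D(M):=L\,\TC^-(M)\xrightarrow{\ c\ }\TP(M).$$
We set
$$N(M):=\TC^-(M)\times_{\can,\,\TP(M),\,c}D(M).$$
Let $\can:N(M)\to D(M)$ be the second projection, and let $\varphi:N(M)\to D(M)$ be the first projection followed by the localization map. All of this is lax symmetric monoidal in $M$ and functorial in the pair $(R,M)$.

For $M=\THH(R)$ we obtain $\E$-rings
$$N_R=:\TC^{-(-1)}(R),\qquad D_R=:\TP^{(-1)}(R),$$
in agreement with the previous notation when $R$ is qrsp. We give them the adic topologies induced from $N_P$ and $D_P$. These do not depend on $P\to R$, because for $P\otimes_{\Z_p}P$ both choices give the $(p,I)$-adic topology. By Lemma \ref{lem unip}, the modules $N(M)$ and $D(M)$ are complete.
\end{cons}

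For basic $R$, consider the equalizer of symmetric monoidal $\infty$-categories
$$\mG(R):=\mathrm{eq}\big(\varphi^*,\can^*:\Modc_{N_R}\rightrightarrows\Modc_{D_R}\big).$$
We view its objects as those complete modules $V\rightrightarrows V'$ over the diagram $N_R\rightrightarrows D_R$ for which both $\varphi^*V\to V'$ and $\can^*V\to V'$ are equivalences.

\begin{theorem}\label{thm local}
For a basic ring $R$, the construction $M\mapsto\big(N(M)\rightrightarrows D(M)\big)$ is a symmetric monoidal equivalence $\Cyc(R)\simeq\mG(R)$, natural in $R\in\mB$.
\end{theorem}

\begin{proof}
Assume first that $R=P$. Write $\mC=\Modc_{N_P}$ and $\mD=\Modc_{D_P}$. Let $\widehat\mC$ consist of the $(p,t)$-complete $N_P$-modules. Since $\xi=ut$, we have $\widehat\mC\subseteq\mC$. We will identify both sides with the lax equalizer
$$\mathcal E:=\big\{(F,c)\ \big|\ F\in\widehat\mC,\ c:\varphi^*F\to\can^*F\text{ a map in }\mD\big\}.$$

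By Lemma \ref{lem unip}, the equivalence $\TC^-:\Mod^\T(P)\simeq\widehat\mC$ carries the endofunctor $\varphi_*(-)^\tC$ to $\varphi_*\can^*$. By adjunction we obtain $\Cyc(P)\simeq\mathcal E$. This equivalence sends $M$ to $F=\TC^-(M)$ together with the map $c:D(M)\to\TP(M)$.

On the other side, $\can_*$ embeds $\mD$ into $\mC$ as the modules on which $t$ is invertible. Write $\widehat V$ for the $t$-completion of $V\in\mC$. Then
$$V\mapsto\big(\widehat V,\ \can^*V,\ \can^*V\to\can^*\widehat V\big)$$
is a functor from $\mC$ to triples $(F\in\widehat\mC,\ G\in\mD,\ G\to\can^*F)$. Its right adjoint sends a triple to $F\times_{\can^*F}G$. The counit is an equivalence because $t$-completion kills $\mD$. The functor is conservative because $\widehat V=0$ implies $V\simeq\can^*V$. It is therefore an equivalence.

We claim that $\varphi^*V\to\varphi^*\widehat V$ is an equivalence. Indeed, $t$ is invertible on the fiber $K$ of $V\to\widehat V$. So $\xi=ut$ is invertible on $K[u^{-1}]$, and the completion $\varphi^*K$ of this module vanishes.

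In terms of triples, $\varphi^*$ and $\can^*$ are thus given by $\varphi^*F$ and $G$ respectively. An object of $\mG(P)$ is a triple together with an equivalence $\varphi^*F\simeq G$. Eliminating $G$ gives $\mG(P)\simeq\mathcal E$. The composite $\Cyc(P)\simeq\mathcal E\simeq\mG(P)$ sends $M$ to $F\times_{\can^*F}\varphi^*F=N(M)$ with its two maps to $\varphi^*F=D(M)$. This is the functor in the statement.

It is lax symmetric monoidal by construction. The functor $\mG(P)\to\widehat\mC$ given by $V\mapsto\widehat V$ is symmetric monoidal, and it is conservative because $\mathcal E\to\widehat\mC$ is. The composite of the two is $\TC^-$, which is symmetric monoidal by Lemma \ref{lem unip}(a). Hence our equivalence is symmetric monoidal.

For general $R$, choose a map $P\to R$. Then $\Cyc(R)$ consists of the $\THH(R)$-modules in $\Cyc(P)$. The corresponding algebra in $\mG(P)$ is $N_R\rightrightarrows D_R$. In particular, $D_R$ is the base change of $N_R$ along either map $N_P\rightrightarrows D_P$. It follows that modules over this algebra in $\mG(P)$ form $\mG(R)$. Construction \ref{cons untwist} commutes with restriction of scalars, so the functor for $R$ arises from the functor for $P$ by passing to modules. It is therefore a symmetric monoidal equivalence. A symmetric monoidal equivalence preserves relative tensor products, so the base change maps along $R\to R'$, supplied by functoriality in $(R,M)$, are equivalences too. This is the asserted naturality.
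\end{proof}

\begin{cor}\label{cor sifted}
If a basic $P$-algebra $R$ is a sifted colimit of basic $P$-algebras $R_\alpha$, then $N_R$ and $D_R$ are the completed colimits of the $N_{R_\alpha}$ and the $D_{R_\alpha}$.
\end{cor}

\begin{proof}
We have $\THH(R)\simeq\varinjlim\THH(R_\alpha)$ in $\Cyc(P)$, and the projections from $\mG(P)$ to $\Modc_{N_P}$ and $\Modc_{D_P}$ preserve colimits.
\end{proof}

\section{The derived even periodic enhancements}\label{sec stacks}

We now realize $\mG(R)$ as the sheaves on a stack which enhances $\Spf(R)^\Syn$. We begin with the affine objects of the relevant geometry.

\begin{definition}\label{def devp}
A \textit{derived even periodic ring} $E$ consists of:
\begin{enumerate}[label=(\roman*)]
\item a $\Z$-indexed decreasingly filtered $\E$-ring $\fil^*E$, such that $\fil^0E$ is connective, $(\fil^1E)[-2]$ is a projective $\fil^0E$-module of rank one, and all the maps $\fil^iE\otimes_{\fil^0E}\fil^jE\to\fil^{i+j}E$ are equivalences;
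\item an animated ring $E^\heart$, with an identification of its underlying $\E$-ring with $\gr^0E$;
\item an adic topology on $\pi_0(\fil^0E)=\pi_0(E^\heart)$, with a finitely generated ideal of definition $J\ni p$, such that $\fil^0E$ is $J$-complete.
\end{enumerate}
Morphisms are continuous maps preserving these data. A morphism is \textit{adic} if the image of an ideal of definition generates an ideal of definition. The \textit{underlying $\E$-ring} of $E$ is $|E|:=(\varinjlim_i\fil^{-i}E)^\wedge_J$.
\end{definition}

\begin{lemma}\label{lem devp}
\begin{enumerate}[label=(\alph*)]
\item The filtration $\tau_{\ge2*}$ identifies complete adic even periodic $\E$-rings, with $p$ topologically nilpotent, with the derived even periodic rings $E$ for which $E^\heart$ is discrete.
\item The functor $E\mapsto E^\heart$ to complete adic animated rings is conservative.
\item Derived even periodic rings admit pushouts, and sifted colimits along adic maps. The functors $E\mapsto E^\heart$ and $E\mapsto|E|$, valued in complete adic rings, preserve them.
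\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\fil^iE$ is $2i$-connective. If $E^\heart$ is discrete, then $\gr^iE$ is concentrated in degree $2i$. So $\fil^*E\simeq\tau_{\ge2*}|E|$ and $|E|$ is even periodic. The converse is clear. Full faithfulness holds because $\tau_{\ge2*}$ is right adjoint to the colimit functor on filtered rings with $2i$-connective $i$-th term, and because animated and $\E$-maps of discrete rings agree.

(b) Let $E\to E'$ be a morphism. The maps $a_i:\fil^iE\otimes_{\fil^0E}\fil^0E'\to\fil^iE'$ are shifts of maps of line bundles, and $a_i\otimes a_{-i}$ is invertible. So each $a_i$ is invertible, and
\begin{equation}\label{eq bc}
\fil^*E'\simeq\fil^*E\otimes_{\fil^0E}\fil^0E',\qquad E'^\heart\simeq E^\heart\otimes_{\fil^0E}\fil^0E'.
\end{equation}
Suppose that $E^\heart\to E'^\heart$ is an equivalence. Then the cofiber of $\fil^0E\to\fil^0E'$ is connective, and it vanishes after base change to $\pi_0(\fil^0E)$. Hence it is zero.

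(c) Form the colimit in filtered $\E$-rings. By \eqref{eq bc}, it is the base change of any one term of the diagram to the colimit of the rings $\fil^0$. So it satisfies (i), and its $\gr^0$ is the colimit of the rings $\gr^0$. The forgetful functor from animated rings to $\E$-rings preserves pushouts and sifted colimits, which supplies (ii). Finally, complete at the ideal generated by ideals of definition of all three terms of the pushout, or of any one term of the sifted diagram. The result has the required universal property, and the last claim is visible from the construction.
\end{proof}

A \textit{flat cover} is a finite family of adic maps $E\to E_k$ such that $E^\heart\to\prod_kE_k^\heart$ is $J$-completely faithfully flat. A \textit{derived even periodic formal stack} is a sheaf of anima for the resulting topology. We write $\Spf(E)$ for the sheaf associated to the functor corepresented by $E$. By a \textit{derived formal stack} we mean an fpqc sheaf on $p$-nilpotent animated rings.

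\begin{lemma}\label{lem flat}
The assignment $\Spf(E)\mapsto\Spf(E^\heart)$ extends to a colimit-preserving functor $\mathfrak X\mapsto\mathfrak X^\heart$ from derived even periodic formal stacks to derived formal stacks. The assignment $\Spf(E)\mapsto\Modc_{|E|}$ extends to a functor $\QCoh$ which takes colimits to limits of symmetric monoidal $\infty$-categories.
\end{lemma}

\begin{proof}
Both assignments are compatible with finite products of rings, so it suffices to check descent along a single flat cover $E\to E'$. The map $\Spf(E'^\heart)\to\Spf(E^\heart)$ is affine and faithfully flat, and $(-)^\heart$ preserves \v Cech nerves by Lemma \ref{lem devp}(c). This proves the first claim.

For the second, replace complete modules by the equivalent $\infty$-category of $J$-power torsion modules. By \eqref{eq bc}, base change becomes $V\mapsto V\otimes_{\fil^0E}\fil^0E'$, and $\fil^0E'$ is $J$-completely faithfully flat over $\fil^0E$. On homotopy groups, base change is therefore given by a faithful exact functor on $J$-power torsion $\pi_0(E^\heart)$-modules. In particular it is conservative. If a cosimplicial module $V^\bullet$ splits after base change, then each $\pi_nV^\bullet$ has cohomology only in degree zero. So $\pi_n\Tot V^\bullet\simeq H^0(\pi_nV^\bullet)$ is torsion, and base change preserves this totalization. Descent now follows from \cite[Corollary 4.7.5.3]{HA}.
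\end{proof}

We write $\sO(\mathfrak X)$ for the endomorphisms of the unit of $\QCoh(\mathfrak X)$. By \eqref{eq bc}, the modules $\gr^iE$ glue to shifted line bundles $\gr^i\sO_{\mathfrak X}$ on $\mathfrak X^\heart$.

Let $U^\bullet:=\MUP^{\otimes\bullet+1}$ be the \v Cech nerve of periodic complex bordism, with the $p$-adic topology. The ($p$-adic) \textit{chromatic base stack} is $\mM:=\varinjlim\Spf(U^\bullet)$. By Quillen's theorem, $\mM^\heart$ is the $p$-completed moduli stack of formal groups $\MFG$, and $\Spf(\pi_0U^\bullet)$ is the \v Cech nerve of its cover by formal group laws. For a stack $\mathfrak X$ over $\mM$, the \textit{Quillen formal group} is the one classified by $\mathfrak X^\heart\to\MFG$.

\begin{summary}\label{sum prism}
We use the following facts about the derived formal stacks $X^?$ for $?\in\{\Prism,\Nyg\}$. See \cite{BL} and \cite[\S5.5]{Bha}, and for the derived statements \cite[\S6, especially \S\S6.11--6.12]{GM} or the summary in \cite[\S3.2]{MM}.
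\begin{enumerate}[label=(P\arabic*)]
\item The functor $A\mapsto\Spf(A)^?$ takes colimits to limits over $\Spf(\Z_p)^?$, as it is defined by mapping $A$ into a ring stack. The functor $X\mapsto X^?$ preserves open covers and their \v Cech nerves.
\item For a quasi-syntomic cover $A\to A'$, the map $\Spf(A')^?\to\Spf(A)^?$ is an fpqc surjection. It is faithfully flat if $A$ and $A'$ are semiperfectoid, for instance basic or qrsp.
\item For qrsp $S$ there are natural equivalences
$$\Spf(S)^\Prism\simeq\Spf(\pi_{2*}D_S)/\Gm,\qquad\Spf(S)^\Nyg\simeq\Spf(\pi_{2*}N_S)/\Gm,$$
under which $j_{\mathrm{HT}}$ and $j_{\mathrm{dR}}$ are induced by $\varphi$ and $\can$.
\end{enumerate}
Here (P3) is the usual description by Rees stacks, rewritten using Summary \ref{sum qrsp}. The Breuil--Kisin twists are powers of a line bundle, so they do not change the quotient stacks. By definition, $X^\Syn$ is the coequalizer of $j_{\mathrm{HT}},j_{\mathrm{dR}}:X^\Prism\rightrightarrows X^\Nyg$.
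\end{summary}

\begin{lemma}\label{lem charts}
Let $S$ be qrsp. The rings
$$N_S^n:=(N_S\otimes U^n)^\wedge_{(p,I)},\qquad D_S^n:=(D_S\otimes U^n)^\wedge_{(p,I)}$$
are even periodic. Naturally in $S$, and compatibly with $\varphi$ and $\can$, we have
$$\Spf(\pi_0N_S^\bullet)\simeq\Spf(S)^\Nyg\times_{\MFG}\Spf(\pi_0U^\bullet),$$
and likewise for $D_S^\bullet$ and $\Spf(S)^\Prism$. The maps to $\MFG$ classify the graded Quillen formal groups of $N_S$ and $D_S$.
\end{lemma}

\begin{proof}
We treat $N_S$; the same argument applies to $D_S$. As $N_S$ is even, $N_S\otimes\MUP^{\otimes n+1}$ is, before completion, a free $N_S$-module on even generators. The twists are trivializable over $\Prism_S$. So each even homotopy group has the form $V=\bigoplus_k\Fil^{i_k}_\Nyg\Prism_S$, and it is enough to show that the derived $(p,I)$-completion $V^\wedge$ is discrete.

Put $V'=\bigoplus_k\Prism_S$. Its completion is discrete because $\Prism_S$ is a bounded prism \cite[Lemma 3.7]{BS}. The ideal $(p,I)$ has two generators, so completions of discrete modules lie in degrees $[0,2]$, and $\pi_2((-)^\wedge)$ is left exact. This functor therefore kills $V$. It also kills $V'/V$, which embeds in the complete module $\prod_k\Prism_S/\Fil_\Nyg^{i_k}\Prism_S$. The long exact sequence now shows that $V^\wedge$ is discrete.

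By the standard computation of the $\MUP$-homology of an even ring, the uncompleted ring $\pi_0(N_S\otimes\MUP^{\otimes n+1})$ classifies $(n+1)$-tuples of coordinates on the Quillen formal group over $\Spec(\pi_{2*}N_S)/\Gm$. This describes its spectrum as a fiber product over the moduli of formal groups, which is also the derived fiber product by flatness. We conclude by passing to formal completions and using (P3).
\end{proof}

\begin{remark}\label{rem atlas}
The simplicial object $\Spf(N_S^\bullet)$ is the \v Cech nerve of the $\MUP$-cover of the even periodization $\Spf(N_S)^{\mathrm{evp}}$ of \cite{Evp}. Similarly, $\Spf(D^\bullet_S)$ is the \v Cech nerve of a flat cover of $\Spf(D_S)$. Their colimits are thus the stacks $\Ln\Spf(S)$ and $\Lt\Spf(S)$ of \cite[Construction 2.4]{Gre}.

We use these covers in place of the one in \cite[Lemma 2.2]{Gre}, whose proof treats $N_S$ as a $\Z$-algebra. Such a structure need not exist. For $S=\sO_{\mathbf C_p}$, the Quillen formal group of $D_S$ has the law $z_1+z_2+(q-1)z_1z_2$ by \cite{Man}, and this is not isomorphic to the additive law modulo $p$.
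\end{remark}

To reach all basic rings, we approximate them by qrsp ones. Let $\mB_0\subseteq\mB$ consist of the $p$-torsion-free basic qrsp rings $S$ with $S/p$ countable. For $R\in\mB$, Proposition \ref{prop dense} shows that $(\mB_0)_{/R}$ is sifted and that $R\simeq\varinjlim_{S\in(\mB_0)_{/R}}S$.

\begin{cons}
For a basic ring $R$, define cosimplicial derived even periodic rings
$$\bN_R^\bullet:=\varinjlim_{S\in(\mB_0)_{/R}}N_S^\bullet,\qquad\bD_R^\bullet:=\varinjlim_{S\in(\mB_0)_{/R}}D_S^\bullet.$$
These colimits exist by Lemma \ref{lem devp}. They are functorial in $R$, with adic transition maps. They come with natural maps $\varphi,\can:\bN_R^\bullet\rightrightarrows\bD_R^\bullet$ under $U^\bullet$.
\end{cons}

\begin{prop}\label{prop charts}
The following hold naturally in $R\in\mB$.
\begin{enumerate}[label=(\alph*)]
\item $\Spf(\bN_R^\bullet)^\heart\simeq\Spf(R)^\Nyg\times_{\MFG}\Spf(\pi_0U^\bullet)$.
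\item $|\bN_R^\bullet|$ is the completion of $N_R\otimes U^\bullet$.
\item If $R$ is qrsp, then $\bN_R^\bullet\simeq N_R^\bullet$.
\end{enumerate}
The same holds for $\bD_R^\bullet$, $D_R$ and $\Spf(R)^\Prism$, compatibly with $\varphi$ and $\can$.
\end{prop}

\begin{proof}
Sifted $\infty$-categories are weakly contractible, so (P1) gives $\Spf(R)^\Nyg\simeq\varprojlim_S\Spf(S)^\Nyg$. In particular, this stack inherits a map to $\MFG$. By Lemma \ref{lem devp}(c), we also have $\Spf(\bN_R^n)^\heart\simeq\varprojlim_S\Spf(\pi_0N_S^n)$. So (a) is the limit of the equivalences of Lemma \ref{lem charts}.

For (b), Lemma \ref{lem devp}(c) reduces us to showing that $N_R$ is the completed colimit of the $N_S$. Choose a map $P\to R$, which is an object of $(\mB_0)_{/R}$. In a sifted $\infty$-category, the projection from any undercategory is cofinal. We may therefore take the colimit over the factorizations $P\to S\to R$, and Corollary \ref{cor sifted} applies.

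For qrsp $R$, the natural map $\bN_R^n\to N_R^n$ is an equivalence on $\Spf(-)^\heart$, by (a) and Lemma \ref{lem charts}. A complete adic animated ring is the ring of functions on its formal spectrum. So (c) follows from Lemma \ref{lem devp}(b).
\end{proof}

\begin{cons}
Let $X$ be a derived $p$-adic formal scheme, and let $\mB_X$ be the $\infty$-category of maps $\Spf(R)\to X$ with $R$ basic. We define stacks over $\mM$ by
$$\Lt X:=\varinjlim_{\mB_X}\ \varinjlim_{\mathbf\Delta^{\mathrm{op}}}\ \Spf(\bD_R^\bullet),\qquad\Ln X:=\varinjlim_{\mB_X}\ \varinjlim_{\mathbf\Delta^{\mathrm{op}}}\ \Spf(\bN_R^\bullet),$$
$$\Ls X:=\mathrm{coeq}\big(\varphi,\can:\Lt X\rightrightarrows\Ln X\big).$$
Following \cite[Construction 1.12]{Gre}, we also put
$$\TP^{(-1)}(X):=\varprojlim_{\mB_X^{\mathrm{op}}}D_R,\qquad\TC^{-(-1)}(X):=\varprojlim_{\mB_X^{\mathrm{op}}}N_R.$$
\end{cons}

\begin{prop}\label{prop codescent}
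The functors $\Lt,\Ln,\Ls$ take \v Cech nerves of open covers, and of quasi-syntomic covers of affines, to colimit diagrams.
\end{prop}

\begin{proof}
Give $\mB^{\mathrm{op}}$ the quasi-syntomic topology. By Proposition \ref{prop charts}(a), (P1) and Lemma \ref{lem devp}(b, c), the functors $R\mapsto\bN_R^n$ and $R\mapsto\bD_R^n$ preserve pushouts. By (P2) they take covers to flat covers. Hence the colimit-preserving extensions of $\Spf(\bN^n_R)$ and $\Spf(\bD^n_R)$ to presheaves on $\mB^{\mathrm{op}}$ factor through sheaves. It follows that each of $\Lt X$, $\Ln X$, $\Ls X$ is the value of a colimit-preserving functor on the sheaf $h_X$ given by $R\mapsto X(R)$.

The functor $X\mapsto h_X$ preserves fiber products, so it remains to see that it takes the covers in question to effective epimorphisms. For open covers, this holds because affine opens of basic affines are basic. Given a quasi-syntomic cover $A\to A'$ and a basic $A$-algebra $R$, any basic root cover of $R\otimes_AA'$ is a cover of $R$ which receives a map from $A'$.
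\end{proof}

\begin{theorem}\label{thm hearts}
For every derived $p$-adic formal scheme $X$, there are natural equivalences
$$(\Lt X)^\heart\simeq X^\Prism,\qquad(\Ln X)^\heart\simeq X^\Nyg,\qquad(\Ls X)^\heart\simeq X^\Syn.$$
They identify the Quillen formal group with the Drinfeld formal group, and $\gr^i\sO$ with $\sO\{i\}[2i]$. If $X$ is quasi-syntomic, the three stacks are colimits of even periodic affines, and they agree with those of \cite{Gre}.
\end{theorem}

\begin{proof}
Proposition \ref{prop charts}(a) gives $(\Ln\Spf(R))^\heart\simeq\Spf(R)^\Nyg$ for basic $R$. We obtain a natural map
$$(\Ln X)^\heart\simeq\varinjlim_{\mB_X}\Spf(R)^\Nyg\to X^\Nyg,$$
which is an equivalence on basic affines. Both sides satisfy the conclusion of Proposition \ref{prop codescent}, the right side by (P1) and (P2). A basic root cover therefore shows that the map is an equivalence for affine $X$. Affine open covers extend this to separated $X$, and then to all $X$. The same argument applies to $\Lt X$. Under these equivalences, $\varphi$ and $\can$ become $j_{\mathrm{HT}}$ and $j_{\mathrm{dR}}$ by (P3). Taking coequalizers settles the case of $\Ls X$.

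For a quasi-syntomic ring, the \v Cech nerve of a basic root cover consists of basic qrsp rings. On quasi-syntomic formal schemes, our stacks are therefore determined by descent from basic qrsp affines. So are those of \cite{Gre}: in view of Remark \ref{rem atlas}, this follows from the proof of Proposition \ref{prop codescent}, applied to $N_S^n$ and $D_S^n$ on the site of all qrsp rings. On basic qrsp affines the two constructions agree by Proposition \ref{prop charts}(c).

Both formal groups and both families of line bundles are pulled back from $\Spf(\Z_p)^\Syn$. There we may argue as in \cite[Proposition 3.7]{Gre}. By Summary \ref{sum qrsp}, the sheaf $(\gr^i\sO)[-2i]=\pi_{2i}\sO$ is $\sO\{i\}$. So the Quillen formal group has dualizing line $\sO\{1\}$. Its restriction to $\Spf(\Z_p)^\Prism$ is the Quillen formal group of $\TP^{(-1)}$, which is Drinfeld's formal group by \cite[Theorem 4.7]{Man}. These two properties characterize the Drinfeld formal group on $\Spf(\Z_p)^\Syn$ by \cite[Corollary 4.8]{Man}.
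\end{proof}

\begin{prop}\label{prop limit}
For every $X$, we have $\sO(\Lt X)\simeq\TP^{(-1)}(X)$ and $\sO(\Ln X)\simeq\TC^{-(-1)}(X)$. There is a natural symmetric monoidal equivalence
$$\QCoh(\Ls X)\simeq\varprojlim_{\mB_X^{\mathrm{op}}}\Cyc(R).$$
\end{prop}

\begin{proof}
For basic $R$, the ring $N_R$ is an algebra over the even ring $N_P$, so it is complex orientable. Hence $N_R\to N_R\otimes\MUP$ splits as a map of $N_R$-modules. Its completion is thus descendable in $\Modc_{N_R}$. By \cite[Proposition 3.22]{Mat} and Proposition \ref{prop charts}(b), we get
$$\QCoh(\Ln\Spf(R))\simeq\Tot\Modc_{|\bN_R^\bullet|}\simeq\Modc_{N_R}.$$
In the same way $\QCoh(\Lt\Spf(R))\simeq\Modc_{D_R}$. Therefore $\QCoh(\Ls\Spf(R))\simeq\mG(R)$, which is $\Cyc(R)$ by Theorem \ref{thm local}. All the claims follow by taking limits over $\mB_X^{\mathrm{op}}$.
\end{proof}

\section{Recovering cyclotomic modules}\label{sec descent}

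It remains to compare the limit in Proposition \ref{prop limit} with $\Cyc(X)$. The main input is the following finiteness statement, in which it is essential to keep track of the circle action.

\begin{prop}\label{prop thick}
Let $A\to A'$ be a finite root cover. Then $\THH(A)$ lies in the thick subcategory of $\Mod^\T(A)$ generated by $\THH(A')$.
\end{prop}

\begin{proof}
Ring maps with this property are closed under composition. They are also closed under base change, since $\THH$ preserves pushouts. So it suffices to treat $\Z_p\to P$ and $P\langle x\rangle\to P\langle x^{1/p^\infty}\rangle$. Both have the form
$$Q\to Q'=Q\otimes_{\Sph[x]}\Sph[x^{1/p^\infty}]$$
with $Q'$ perfectoid, where $x\mapsto p$ in the first case. Put $H=\THH(Q)$ and $\overline H=H\otimes_{\THH(\Sph[x])}\Sph[x]$. The augmentation $\THH(\Sph[x^{1/p^\infty}])\to\Sph[x^{1/p^\infty}]$ is a $p$-adic equivalence \cite[Proposition 11.7]{BMS2}. Hence
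$$\THH(Q')\simeq\overline H\otimes_{\Sph[x]}\Sph[x^{1/p^\infty}].$$
This shows that $\overline H$ is a retract of $\THH(Q')$ in $\Mod^\T(Q)$. In particular $\overline H$ is even. Let $K$ be the fiber of $H\to\overline H$. We will be done once we show that $K\simeq\overline H[1]$ in $\Mod^\T(Q)$.

First forget the circle action. Then $H$ is a $\Z$-algebra, and hence an algebra over $\Lambda=\Z\otimes\THH(\Sph[x])=\mathrm{HH}(\Z[x]/\Z)$. We have $\overline H\simeq H\otimes_\Lambda\Z[x]$. The only homotopy groups of $\Lambda$ are $\Z[x]$ in degree $0$ and $\Z[x]\,dx$ in degree $1$. Its Postnikov tower is thus a cofiber sequence of $\Lambda$-modules $\Z[x][1]\to\Lambda\to\Z[x]$. Base change gives a non-equivariant $H$-linear equivalence $e:\overline H[1]\to K$.

It also gives a cofiber sequence $H\to\overline H\xrightarrow{\theta}\overline H[2]$. The fibers of the iterates $\theta^n:\overline H\to\overline H[2n]$ filter $\overline H$ with graded pieces $H[2n]$ for $n\ge0$. This filtration is exhaustive because $\overline H$ is connective. Consequently the spectrum of non-equivariant maps
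$$Y=\mathrm{map}_H(\overline H[1],K)\simeq\mathrm{map}_H(\overline H,\overline H)$$
is the limit of a tower with layers $\overline H[-2n]$. By (E), it is even.

Finally, $Y$ carries the conjugation action of $\T$, and $Y^\hT$ is the spectrum of maps $\overline H[1]\to K$ in $\Mod^\T(Q)$. By (E) again, $e\in\pi_0(Y)$ lifts to $\pi_0(Y^\hT)$. Any such lift is an equivariant equivalence.
\end{proof}

Write $\Cyc(A)^\bb\subseteq\Cyc(A)$ for the objects whose underlying spectrum is bounded below.

\begin{prop}\label{prop descent}
Let $A\to A'$ be a root cover with \v Cech nerve $A^\bullet$. Then $\Cyc(A)^\bb\simeq\Tot\Cyc(A^\bullet)^\bb$. If the root cover is finite, then $\Cyc(A)\simeq\Tot\Cyc(A^\bullet)$.
\end{prop}

\begin{proof}
Put $H=\THH(A)$ and $H^\bullet=\THH(A^\bullet)$, which is the \v Cech nerve of $H\to H^0$. We work with all modules in the finite case, and with bounded below modules in general. We claim that:
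\begin{enumerate}[label=(\roman*)]
\item base change $\Mod^\T(A)\to\Tot\Mod^\T(A^\bullet)$ is an equivalence on these modules;
\item for every such module $M$, we have $M^\tC\simeq\Tot\big((M\otimes_HH^\bullet)^\tC\big)$.
\end{enumerate}
These claims suffice. An object of $\Tot\Cyc(A^\bullet)$ gives a cosimplicial object of $\Cyc(A)$. By (i), its underlying diagram is $M\otimes_HH^\bullet$ for some $M$, with limit $M$. By (ii), the forgetful functor creates this limit. So totalization is a right adjoint to base change on cyclotomic modules, and it commutes with the forgetful functors. The unit and counit are then equivalences by (i).

Let $\mathcal I\subseteq\Mod^\T(A)$ be the thick subcategory generated by all $H^0$-modules. It is the thick tensor ideal generated by $H^0$. If $M$ is an $H^0$-module, then $M\otimes_HH^\bullet$ is split, so (ii) holds for $M$. Hence (ii) holds on all of $\mathcal I$.

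In the finite case, $H\in\mathcal I$ by Proposition \ref{prop thick}. Thus $\mathcal I=\Mod^\T(A)$, which proves (ii). It also says that $H\to H^0$ is descendable, so (i) follows from \cite[Proposition 3.22]{Mat}.

In general we use the truncations $H_n=\tau_{\le n}H$. A discrete object $V$ of $\Mod^\T(A)$ is a $\pi_0(A)$-module with trivial action. Since $A\to A'$ splits, $V$ is a retract of $V\otimes_{\pi_0(A)}\pi_0(A')$, which is an $H^0$-module. So $V\in\mathcal I$, and therefore $H_n\in\mathcal I$.

It follows that (ii) holds for each $M\otimes_HH_n$. If $M$ is bounded below, the connectivity of the fiber of $M\otimes_HH^k\to M\otimes_HH_n\otimes_HH^k$ tends to infinity with $n$. Homotopy orbits and homotopy fixed points both commute with limits of such towers. Passing to the limit over $n$ proves (ii) for $M$.

It also follows that $H_n\to H_n\otimes_HH^0$ is descendable, so equivariant $H_n$-modules satisfy descent along it. This descent equivalence restricts to connective modules. Indeed, let $M$ be an $H_n$-module with $M\otimes_HH^0$ connective. Then $M\otimes_{H_n}V$ is connective for every connective $\pi_0(A')$-module $V$. By the retraction above, the same holds for every discrete $V$, and then for $V=H_n$ by its Postnikov tower. So $M$ is connective.

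Finally, the fiber of $H^k\to H_n\otimes_HH^k$ is $(n+1)$-connective. Hence connective $H^k$-modules are the limit over $n$ of connective $H_n\otimes_HH^k$-modules, and likewise for $H$. Exchanging this limit with the totalization proves (i) for connective modules, and so for bounded below ones by shifting.
\end{proof}

We call an object of $\Cyc(X)$ \textit{locally bounded below} if its value on each affine open is bounded below. We call an object of $\QCoh(\Ls X)$ \textit{locally bounded below} if each of its components in Proposition \ref{prop limit} is bounded below.

\begin{theorem}\label{thm qcoh}
For every derived $p$-adic formal scheme $X$, there is a canonical symmetric monoidal functor
$$\Cyc(X)\to\QCoh(\Ls X),\qquad M\mapsto\widetilde M.$$
It restricts to an equivalence between the locally bounded below objects, and it is an equivalence if $X$ is $F$-finite. In particular, $\sO(\Ls X)\simeq\TC(X)$ as $\E$-rings for every $X$.
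\end{theorem}

\begin{proof}
Let $X=\Spf(A)$. Base change to all basic $A$-algebras defines the functor, by Proposition \ref{prop limit}. Choose a basic root cover $A\to A'$, and take it to be finite if $A$ is $F$-finite. Propositions \ref{prop codescent} and \ref{prop limit} give
$$\QCoh(\Ls\Spf(A))\simeq\Tot\QCoh(\Ls\Spf(A^\bullet))\simeq\Tot\Cyc(A^\bullet).$$
Under this equivalence, our functor is the one in Proposition \ref{prop descent}. This proves the $F$-finite case. In general, the functor takes bounded below modules to locally bounded below sheaves, and every such sheaf lies in $\Tot\Cyc(A^\bullet)^\bb$. So Proposition \ref{prop descent} proves the other case as well.

For arbitrary $X$, the functor $\QCoh(\Ls(-))$ is a Zariski sheaf by Proposition \ref{prop codescent}. We may therefore pass to the limit over the affine opens. The unit of $\Cyc(X)$ is locally bounded below, and its endomorphisms are $\varprojlim_{\Spf(A)\subseteq X}\TC(A)=\TC(X)$.
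\end{proof}

Theorems \ref{thm hearts} and \ref{thm qcoh}, together with Proposition \ref{prop limit}, prove the Main Theorem.

\begin{remark}\label{rem sharp}
Without $F$-finiteness, the functor $M\mapsto\widetilde M$ need not be conservative. Let $A=\F_p[x_1,x_2,\dots]$ and $H=\THH(A)$, so that $\pi_*H\simeq\Omega^*_{A/\F_p}[u]$. The non-equivariant $H$-module
$$V=\varinjlim\big(H\xrightarrow{dx_1}H[-1]\xrightarrow{dx_2}H[-2]\to\cdots\big)$$
is nonzero, because no product $dx_1\cdots dx_n$ vanishes. The root cover $A'$ at all the $x_i$ is qrsp. So $\THH(A')$ is even, and $V\otimes_H\THH(A')=0$. Let $M\in\Cyc(A)$ be the equivariant module induced from $V$, with the zero Frobenius. Induction commutes with base change, so $\widetilde M=0$, although $M\ne0$.
\end{remark}

We finish with two applications. The statement of the first does not involve stacks.

\begin{cor}\label{cor descent}
Let $A\to A'$ be any quasi-syntomic cover, with \v Cech nerve $A^\bullet$. Then $\Cyc(A)^\bb\simeq\Tot\Cyc(A^\bullet)^\bb$. If $A$ and $A'$ are $F$-finite, then $\Cyc(A)\simeq\Tot\Cyc(A^\bullet)$.
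\end{cor}

\begin{proof}
By Proposition \ref{prop codescent}, the functor $\QCoh(\Ls\Spf(-))$ satisfies descent along $A\to A'$. If $A$ and $A'$ are $F$-finite, then so is every $A^k$, and Theorem \ref{thm qcoh} gives the second claim.

For the first claim, we must also check that local boundedness descends. This reduces to the following statement for a quasi-syntomic cover $R\to R'$ of basic rings: if a $\THH(R)$-module $M$ becomes connective over $\THH(R')$, then it is bounded below. Choose a map $P\to R$, and apply Corollary \ref{cor sifted} and Theorem \ref{thm local} as follows. The ring $\THH(R)$ is the sifted colimit of the even rings $\THH(S)$ over the factorizations $P\to S\to R$ with $S\in\mB_0$. It therefore carries the filtration $\varinjlim_S\tau_{\ge2*}\THH(S)$. Let $G_R=\varinjlim_S\pi_{2*}\THH(S)$, a non-negatively graded animated ring with $R$ in weight zero. By (P1) and (P3), $\Spf(G_R)/\Gm$ is the locus $t=0$ in $\Spf(R)^\Nyg$. By (P2), the map $G_R\to G_{R'}$ is thus $p$-completely faithfully flat. Its cofiber is then $p$-completely flat over $G_R$.

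Let $C$ be the cofiber of $\THH(R)\to\THH(R')$. We claim that the boundary map $C[-1]\to\THH(R)$ vanishes on homotopy groups after tensoring with $M/p$. This is the statement that $\pi_*(M/p)\to\pi_*(M/p\otimes_{\THH(R)}\THH(R'))$ is injective. To see it, note that $M/p$ is a retract of $M/p\otimes\MUP$, which is a torsion module over $|\bN_R^0|$. Its base change along the flat cover $\bN_R^0\to\bN_{R'}^0$ is $M/p\otimes_{\THH(R)}\THH(R')\otimes\MUP$, because $N_R/t\simeq\THH(R)$ and $N_{R'}/t\simeq\THH(R')$. Such a base change is injective on homotopy groups by faithful flatness, as in the proof of Lemma \ref{lem flat}. Hence $M/p$ is connective, and the $p$-complete module $M$ is bounded below.
\end{proof}

\begin{cor}\label{cor nc}
Let $A$ be any $p$-complete animated ring. The functor $M\mapsto\widetilde M$ identifies the dualizable objects of $\Cyc(A)$ and of $\QCoh(\Ls\Spf(A))$. The assignment $\mathcal A\mapsto\widetilde{\THH(\mathcal A)}$ is a symmetric monoidal localizing invariant of small stable $A$-linear $\infty$-categories. If $\mathcal A$ is smooth and proper, this sheaf is dualizable, and
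$$\Gamma\big(\Ls\Spf(A),\widetilde{\THH(\mathcal A)}\big)\simeq\TC(\mathcal A).$$
\end{cor}

\begin{proof}
If $M$ is a dualizable cyclotomic module over a ring $R$, then $M/p$ is a perfect $\THH(R)$-module. So $M$ is bounded below. The dualizable objects on both sides are thus locally bounded below, and the first claim follows from Theorem \ref{thm qcoh}. The functor $\THH$ is a symmetric monoidal localizing invariant from $A$-linear $\infty$-categories to $\Cyc(A)$, and smooth proper ones are dualizable; see \cite{AMN}. Global sections and $\TC$ both compute maps from the unit, so the remaining claims follow.
\end{proof}

\appendix
\section{Approximation by qrsp rings}\label{app}

We prove here the approximation result used in Section \ref{sec stacks}. Let $\mQ$ be the category of $p$-torsion-free quasi-syntomic rings $Q$ with $Q/p$ countable. It is essentially small. A basic quasi-syntomic ring is qrsp by \cite[Definition 4.20]{BMS2}, so $\mB_0=\mB\cap\mQ$.

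\begin{prop}\label{prop dense}
For every basic ring $R$, the $\infty$-category $(\mB_0)_{/R}$ is sifted, and $\varinjlim_{S\in(\mB_0)_{/R}}S\simeq R$ in $p$-complete animated rings.
\end{prop}

\begin{proof}
The category $\mB_0$ contains $P$ and is closed under $\otimes_{\Z_p}$. So $(\mB_0)_{/R}$ is nonempty and has binary coproducts, which makes it sifted.

Every $p$-complete animated ring is the colimit of the completions of the finitely generated polynomial rings mapping to it. In other words, the identity functor is the left Kan extension along itself of the completion functor on such polynomial rings. That functor factors through the full subcategory $\mQ$. By transitivity of Kan extensions, the identity is left Kan extended from $\mQ$. Thus $R\simeq\varinjlim_{\mQ_{/R}}Q$.

It remains to show that $(\mB_0)_{/R}\to\mQ_{/R}$ is cofinal. Fix $Q\to R$ with $Q\in\mQ$. We must show that the $\infty$-category $\mathcal F$ of factorizations $Q\to S\to R$ with $S\in\mB_0$ is weakly contractible.

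Let $R^\flat$ be the inverse limit perfection of $\pi_0(R)/p$. The cotangent complex of $R^\flat$ over $\F_p$ vanishes, so the surjection $R^\flat\to\pi_0(R)/p$ lifts to a map $W(R^\flat)\to R$. This map is surjective on $\pi_0$ by derived Nakayama. Choose countably many elements $q_s\in Q$ which generate $Q/p$. Lift the image of each $q_s$ in $\pi_0(R)$ to a Witt vector $\sum_{i\ge0}p^i[y_{s,i}]$. Consider the map
$$\Z_p\langle x_s\rangle\to T:=P\langle Y_{s,i}^{1/p^\infty}\rangle,\qquad x_s\mapsto\sum_{i\ge0}p^iY_{s,i}.$$
Modulo $p$ it sends $x_s$ to $Y_{s,0}$, so it is a quasi-syntomic cover. Put $S_0=Q\otimes_{\Z_p\langle x_s\rangle}T$, where $x_s\mapsto q_s$. Then $Q\to S_0$ is a quasi-syntomic cover, and $S_0/p$ is a quotient of $T/p$. Hence $S_0\in\mB_0$.

A map $P\to R$ and the elements $[y_{s,i}]$ define a map $T\to R$. It agrees with $Q\to R$ on each $x_s$ in $\pi_0(R)$. Since $\Z_p\langle x_s\rangle$ is free, we obtain a map $S_0\to R$ under $Q$. Thus $S_0$ is an object of $\mathcal F$.

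For any $S\in\mathcal F$, the ring $S\otimes_QS_0$ is basic, is a quasi-syntomic cover of $S$, and is countable modulo $p$. So it lies in $\mathcal F$. The natural maps $S\to S\otimes_QS_0\leftarrow S_0$ connect the identity of $\mathcal F$ to a constant functor. Hence $\mathcal F$ is weakly contractible.
\end{proof}

\end{document}
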